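\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Divisors of the Euler and Carmichael functions]{The mean number of divisors of the Euler and Carmichael functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find asymptotic formulas for the mean values of $\tau(\phi(n))$ and $\tau(\lambda(n))$, which were studied by Luca and Pomerance (2007) and by Kim (2016). In particular, we prove Kim's conjecture that
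$$
\sum_{n\le x}\tau(\lambda(n))=x\exp\left(\big(2\sqrt2\,e^{-\gamma/2}+o(1)\big)\left(\frac{\log x}{\log\log x}\right)^{1/2}\right).
$$
The proof replaces the numbers $p-1$, $p\mid n$, one at a time by independent random integers, and then applies a Poisson approximation to the resulting prime exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(n)$ and $\lambda(n)$ be the order and the exponent of the group $(\mathbb Z/n\mathbb Z)^\times$, and let $\tau$ be the divisor function. Thus $\tau(\lambda(n))$ counts the distinct orders of elements of this group. For $F\in\{\phi,\lambda\}$ we study
$$
S_F(x)=\sum_{n\le x}\tau(F(n)).
$$
The work of Erd\H{o}s and Pomerance \cite{EP} implies that $\tau(F(n))=2^{(1/2+o(1))(\log\log n)^2}$ for almost all $n$. The mean value is much larger. Luca and Pomerance \cite{LP} proved that
\begin{equation}\label{LP}
b_1+o(1)\le \left(\frac{\log\log x}{\log x}\right)^{1/2}\log\frac{S_F(x)}{x}\le b_2+o(1)
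\end{equation}
with $b_1=e^{-\gamma/2}/7$ and $b_2=2\sqrt2\,e^{-\gamma/2}$, where $\gamma$ is Euler's constant. Kim \cite{Kim} raised $b_1$ to $2e^{-\gamma/2}$ and showed that $S_\lambda(x)=o(S_\phi(x))$. As far as we know, these are the best results to date. Kim also conjectured \cite[Conjecture 1.1]{Kim} that the upper bound in \eqref{LP} is attained for $\lambda$, and hence for $\phi$ as well. We prove this conjecture by obtaining an asymptotic formula for $S_F(x)$ itself.

The formula involves a saddle point. Put $\eta(y)=y$ if $F=\phi$ and $\eta(y)=1-e^{-y}$ if $F=\lambda$. For real $k>0$ and a prime $q$, let
$$
Q_q(k)=1+\sum_{i\ge1}\eta\left(\frac{k}{\phi(q^i)}\right),\qquad \fS(k)=\prod_q\left(1-\frac1q\right)^kQ_q(k),
$$
and define
\begin{equation}\label{Psi}
\Psi=\max_{k>0}\left\{\log\fS(k)+k\log\frac{e^2\log x}{k^2}\right\}.
\end{equation}
The expression in braces is strictly concave. We denote its maximizer by $K$, and we will see that $K\sim(2e^{-\gamma}\log x/\log\log x)^{1/2}$. Let $h_K$ be the multiplicative function with
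$$
h_K(q^i)=\frac{\eta'(K/\phi(q^i))}{Q_q(K)}\qquad(i\ge1),
$$
and set
$$
g_K=1*h_K,\qquad \sigma=\frac{K}{\log x},\qquad \cE=\prod_p\Bigg(1+\sum_{a\ge1}\frac{g_K(F(p^a))}{p^{a(1+\sigma)}}\Bigg).
$$

\begin{theorem}\label{th1}
For $F\in\{\phi,\lambda\}$ we have, as $x\to\infty$,
$$
S_F(x)\sim\frac{x\,K^{1/2}}{2\sqrt\pi\,\log x}\,e^{\Psi-K}\,\cE .
$$
\end{theorem}

We next evaluate the Euler product. Its bounded part depends on the large prime factors of $p-1$ for $p=K^{O(1)}$. By the \emph{Poisson--Dirichlet law for shifted primes} we mean the following statement. Choose a prime $3\le p\le t$ uniformly, and list the logarithms of the prime factors of $p-1$, divided by $\log(p-1)$, in decreasing order. Then, as $t\to\infty$, the finite-dimensional distributions of this sequence converge to those of the Poisson--Dirichlet partition with parameter $1$. This was conjectured in \cite{FKL}, and a proof is given in the recent preprint \cite{OAI}. We treat it as a hypothesis. It is used only for the second assertion below, and everything else in the paper is unconditional. Let $N(v)$ be the number of parts of the Poisson--Dirichlet partition exceeding $1/v$, and let $\kappa=\sum_q(\log q)/(q-1)^2$.

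\begin{theorem}\label{th2}
For $F\in\{\phi,\lambda\}$ we have
$$
S_F(x)\asymp x\,e^{\Psi}K^{e^{-\gamma}-3/2}.
$$
If the Poisson--Dirichlet law for shifted primes holds, then the ratio of the two sides tends to
$$
\frac1{2\sqrt\pi}\exp\left(e^{-\gamma}(\gamma-1-\kappa)+\int_1^\infty\Big(\E\,2^{N(v)}-e^{-\gamma}(v+1)\Big)\frac{dv}{v}\right).
$$
\end{theorem}

Expanding $\Psi$ gives Kim's conjecture with a second term, and also shows how far apart the two mean values are. Put
$$
c_1=\int_0^\infty\log\left(\frac{1+y}{2-e^{-y}}\right)\frac{dy}{y^2}=1.08\ldots,\qquad B_\phi=1,\qquad B_\lambda=1-c_1.
$$

\begin{theorem}\label{th3}
For $F\in\{\phi,\lambda\}$ we have
$$
\log\frac{S_F(x)}x=b_2\left(\frac{\log x}{\log_2x}\right)^{1/2}\left(1+\frac{\log_3x+\gamma-\log2+2B_F}{2\log_2x}+O\left(\frac{(\log_3x)^2}{(\log_2x)^2}\right)\right).
$$
Moreover,
$$
\log\frac{S_\phi(x)}{S_\lambda(x)}\sim c_1b_2\,\frac{(\log x)^{1/2}}{(\log_2x)^{3/2}}.
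$$
\end{theorem}

The arithmetic input is Fiorilli's estimate \cite{Fi} for the Titchmarsh divisor problem in progressions, which rests on a theorem of Bombieri, Friedlander and Iwaniec \cite{BFI}. The same circle of results is used in \cite{LP} and \cite{Kim}, where the role of integers with about $(\log x/\log_2x)^{1/2}$ prime factors is already visible. Kim's conjecture was based on a binomial model for the primes shared by different numbers $p-1$.

We use the Poisson model for the number of primes $p\mid n$ with $p\equiv1\pmod{q^i}$. For a uniformly random $n$ this model is justified by Ford's total variation estimate \cite{Fo}, which Gabdullin and Iudelevich \cite{GI} applied to the exponents of $\phi(n)$. Total variation estimates do not suffice here, since $S_F(x)$ is carried by very rare integers. We pass to the model instead by exchanging one prime at a time, as in Lindeberg's proof of the central limit theorem.

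\medskip

\textbf{Notation.} The letters $p$ and $q$ are reserved for primes, and $\log_j$ is the $j$-fold iterated logarithm. We write $\mu$ for the M\"obius function, $*$ for Dirichlet convolution, and $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity. Throughout, $x$ is large and
$$
L=\log x,\qquad \ell=\log_2x,\qquad U_0=\ell(\log\ell)^2,\qquad U=\ell^{10},\qquad Y=e^U.
$$
We let $a\circ b$ mean $ab$ if $F=\phi$ and $\operatorname{lcm}(a,b)$ if $F=\lambda$. Thus $F(mn)=F(m)\circ F(n)$ for coprime $m,n$, and $\tau(a\circ b)\le\tau(a)\tau(b)$.

\section{A random model for shifted primes}\label{sec2}

For an integer $r\ge1$, put
\begin{align}
\rho_r(u)&=\frac1{\phi(r)}\sum_{(b,r)=1}\frac{\mu^2(b)}{b\,\phi(b)}\big(u+2\gamma-\log(rb^2)\big)\notag\\
&=\frac1{\phi(r)}\prod_{q\nmid r}\left(1+\frac1{q(q-1)}\right)\Bigg(u+2\gamma-\log r-2\sum_{q\nmid r}\frac{\log q}{q^2-q+1}\Bigg).\label{rho}
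\end{align}
The following is \cite[Theorem 2.4]{Fi} with $a=1$. We have rearranged the main term and removed the higher prime powers, which contribute $O(t^{2/3})$.

\begin{lem}\label{fio}
For $t\ge2$,
$$
\sum_{r\le t^{1/20}}\Bigg|\sum_{\substack{p\le t\\ p\equiv1\ (\mathrm{mod}\ r)}}\tau\left(\frac{p-1}r\right)\log p-t\rho_r(\log t-1)\Bigg|\ll\frac t{(\log t)^{10}}.
$$
\end{lem}

Call a multiplicative function $h$ \emph{admissible} if $0\le h\le1$ and $1-h(q)\ll L/q$, with a fixed implied constant, for all but at most $2L$ primes $q$. All estimates in this section are uniform in admissible $h$. Write $g=1*h$ and $\beta=\mu*h$, so that $g=\tau*\beta$, $|\beta(q)|=1-h(q)$ and $|\beta(q^i)|\le1$. Splitting the primes at $L^2$ gives $\sum_q(1-h(q))q^{1/\ell}/(q-1)\le\log\ell+O(1)$, whence
\begin{equation}\label{beta}
\sum_r\frac{|\beta(r)|\,r^{1/\ell}}{\phi(r)}\ll\ell.
\end{equation}
For $|s|\le1/\ell$ we may therefore define
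$$
H(s)=\sum_{(b,r)=1}\frac{\beta(r)\mu^2(b)}{\phi(r)\,b\,\phi(b)}(rb^2)^{-s}=\prod_qH_q(s).
$$
Since $\beta(q^i)=h(q^i)-h(q^{i-1})$, summation by parts gives
\begin{equation}\label{Hq}
\begin{aligned}
H_q(s)&=w_q(s)+(1-q^{-1-s})\sum_{i\ge1}\frac{h(q^i)q^{-is}}{\phi(q^i)},\\
w_q(s)&=1-\frac{q^{-s}}{q-1}+\frac{q^{-2s}}{q(q-1)}.
\end{aligned}
\end{equation}
In particular $H_q(0)\ge1-(1-h(q))/q$. Together with \eqref{beta} and Cauchy's inequalities, this yields
\begin{equation}\label{Hb}
H(0)\gg\ell^{-1},\qquad H'(s)\ll\ell^2,\qquad H''(s)\ll\ell^3\qquad\big(|s|\le1/(2\ell)\big).
\end{equation}

\begin{lem}\label{tit}
Let $\rho(u)=(u+2\gamma)H(0)+H'(0)$. If $\log t\ge U_0$, then
$$
\sum_{p\le t}g(p-1)\log p=t\rho(\log t-1)+O\left(\frac{t}{(\log t)^{10}}\right).
$$
\end{lem}

\begin{proof}
Let $u=\log t$. We expand $g=\tau*\beta$, note that $\rho=\sum_r\beta(r)\rho_r$, and apply Lemma \ref{fio} to $r\le t^{1/20}$. For larger $r$, both the sum over $p$ and the main term are trivially $\ll tu^2(\log r)/\phi(r)$. By \eqref{beta}, these $r$ contribute $\ll tu^2\ell^2e^{-u/(40\ell)}\ll tu^{-10}$.
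\end{proof}

We now construct a random integer $m_u$ that imitates $p-1$ for $p$ near $e^u$. For $u\ge1$ and $s=1/u$, put
$$
\xi_{q,i}(u)=\frac{1-q^{-1-s}}{w_q(s)}\cdot\frac{q^{-is}}{\phi(q^i)}.
$$
With $z=q^{-s}$ we have $w_q(s)=1-z/q-z(1-z)/(q^2-q)$, and so
\begin{equation}\label{xi}
\xi_{q,i}(u)\ll\frac1{\phi(q^i)},\qquad \xi_{q,i}(u)=\frac{1+O(i(\log q)/u)}{\phi(q^i)}.
\end{equation}
Also $\xi_{q,1}(u)\le1$, this being equivalent to $q^2/2-q+2(z-q/2)^2\ge0$. Let $m_u$ have independent prime exponents with $\P(q^i\mid m_u)=\xi_{q,i}(u)$. It is almost surely finite, because $\sum_q\xi_{q,1}(u)<\infty$. We have
\begin{equation}\label{Eg}
\E\,g(m_u)=\prod_q\Big(1+\sum_{i\ge1}h(q^i)\xi_{q,i}(u)\Big).
\end{equation}
Define positive measures $\nu^+$ on $[U-1,\infty)$ and $\nu^-$ on $[U+1,\infty)$ by
$$
d\nu^\pm(u)=(1\pm u^{-3/2})(u+2\gamma)\prod_qw_q(1/u)\,\frac{e^u\,du}u.
$$
They do not depend on $h$. By \eqref{Hq} and \eqref{Eg},
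\begin{equation}\label{Egnu}
\E\,g(m_u)\,d\nu^\pm(u)=(1\pm u^{-3/2})(1+2\gamma/u)H(1/u)\,e^u\,du.
\end{equation}

\begin{lem}\label{sand}
For every admissible $h$ and every $t>0$,
$$
\int_{u\le\log t}\E\,g(m_u)\,d\nu^-(u)\le\sum_{Y<p\le t}g(p-1)\le\int_{u\le\log t}\E\,g(m_u)\,d\nu^+(u).
$$
\end{lem}

\begin{proof}
For $u\ge U-1$, \eqref{Hb} gives $H(1/u)\gg1/\ell$ and $(u+2\gamma)H(1/u)=\rho(u)+O(\ell^3/u)$. The derivative of $t\rho(\log t-1)$ is $\rho(\log t)$. Hence, for $t>Y$, Lemma \ref{tit} and partial summation show that
$$
\sum_{Y<p\le t}g(p-1)=\int_U^{\log t}(1+2\gamma/u)H(1/u)\,e^u\,du+O\left(\frac{t\ell^3}{(\log t)^2}\right).
$$
The upper bound is trivial for $t\le Y$, and the lower bound is trivial for $t\le eY$. In the remaining cases, the factor $1\pm u^{-3/2}$ in \eqref{Egnu} changes the integral over $[\log t-1,\log t]$ by $\gg t\ell^{-1}(\log t)^{-3/2}$. This exceeds the error term, as $(\log t)^{1/2}\ge\ell^5$.
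\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We first explain informally where \eqref{Psi} comes from. If $n$ is a product of $k$ large primes, the number of them that are $1$ modulo $q^i$ should be roughly Poisson with mean $k/\phi(q^i)$. The exponent of $q$ in $\phi(n)$ is the sum of these counts over $i$, while the exponent in $\lambda(n)$ is the number of non-zero counts. Thus $Q_q(k)$ is the expected contribution of $q$ to $\tau(F(n))$. This suggests comparing $S_F(x)/x$ with $\sum_k\fS(k)L^{k-1}/(k!\,(k-1)!)$, whose largest term is $e^\Psi L^{O(1)}$. Near $k=K$, an additional prime $p$ multiplies the weight by about $g_K(p-1)$. The rest of this section makes the comparison precise.

\subsection{The saddle point}
From now on $h=h_K$ and $g=g_K$, and $H$ is the corresponding function. For fixed $c>0$ and $j\in\{1,2\}$, comparison with a geometric series gives
\begin{equation}\label{geo}
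\sum_{i\ge1}\phi(q^i)^{-j}e^{-cK/\phi(q^i)}\ll(q+K)^{-j}.
\end{equation}
Using this and the definition of $h$, we find for both choices of $F$ that
\begin{equation}\label{hb}
h(q^i)\le\min\left(1,\frac{q^i}K\right),\qquad 1-h(q^i)\ll\frac Kq,\qquad t_q:=\sum_{i\ge1}\frac{h(q^i)}{\phi(q^i)}\ll\frac1{q+K}.
\end{equation}
Define $A$ by
$$
\log A=(\log\fS)'(K)=\sum_q\big(\log(1-1/q)+t_q\big).
$$
Stationarity in \eqref{Psi} means that $K^2=AL$. Since $(\log\fS)'$ is decreasing, $K\to\infty$. By \eqref{hb}, we have $\1_{q>K}-h(q)\ll\min(q/K,K/q)$ and $t_q=h(q)/q+O(\min(K^{-1},q^{-2}))$. So the prime number theorem gives
\begin{equation}\label{A}
A=\frac{e^{-\gamma}}{\log K}\left(1-\frac{b}{\log K}+O\left(\frac1{(\log K)^2}\right)\right),
\end{equation}
where
$$
b=\sum_q\big(\1_{q>K}-h(q)\big)\frac{\log q}q\ll1.
$$
It follows that $K\sim(2e^{-\gamma}L/\ell)^{1/2}$, that $\sigma=A/K$, and that $h$ is admissible. As $\sum_q(q+K)^{-2}\ll1/(K\ell)$, we also have
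\begin{equation}\label{H0}
H(0)=\prod_q(1-1/q)(1+t_q)=A\left(1+O\left(\frac1{K\ell}\right)\right).
\end{equation}
Finally, we put
\begin{equation}\label{D}
\fD=\prod_qQ_q(K)e^{-Kt_q}=\fS(K)A^{-K}=e^{\Psi-2K}.
\end{equation}

\subsection{Replacing the large primes}
Let $\cN$ be the set of $n\le\exp(U^4)$ with no prime factor exceeding $Y$. For $\bu=(u_1,\ldots,u_k)$ and a positive integer $M$, set
$$
T(M;\bu)=\E\,\tau(M\circ m_{u_1}\circ\cdots\circ m_{u_k}),
$$
where the random integers are independent. For $n\in\cN$, let
$$
I^\pm(n)=\sum_{k\ge0}\frac1{k!}\int_{u_1+\cdots+u_k\le\log(x/n)}T(F(n);\bu)\,d\nu^\pm(u_1)\cdots d\nu^\pm(u_k).
$$

\begin{lem}\label{rep}
We have
$$
(1+o(1))\sum_{n\in\cN}I^-(n)\le S_F(x)\le(1+o(1))\sum_{n\in\cN}I^+(n).
$$
\end{lem}

\begin{proof}
Write $f(n)=\tau(F(n))$. Each $m\le x$ has $\gg x/(mL)$ multiples $am\le x$ with $a$ prime or $1$, and $f(am)\ge f(m)$. Each integer up to $x$ arises in this way $O(L)$ times. Therefore
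\begin{equation}\label{reg}
S_F(x/d)\le\frac xd\sum_{m\le x}\frac{f(m)}m\ll\frac{L^2S_F(x)}d\qquad(d\ge1).
\end{equation}
Let $f^*(n)=\prod_{p^a\parallel n}f(p^a)$, so that $f\le f^*$. Since $\sum_{p\le Y}\tau(p-1)/p\ll U^2$, Rankin's trick with exponent $1/U$ gives
\begin{equation}\label{rank}
\sum_{\substack{n>\exp(U^4)\\ p\mid n\Rightarrow p\le Y}}\frac{f^*(n)}n\le\exp\big(-U^3+O(U^2)\big).
\end{equation}

We claim that $S_F(x)\sim S^*$, where
$$
S^*=\sum_{n\in\cN}\sum_{k\ge0}\frac1{k!}\sum_{\substack{p_1,\ldots,p_k>Y\\ np_1\cdots p_k\le x}}\tau\big(F(n)\circ(p_1-1)\circ\cdots\circ(p_k-1)\big).
$$
For an integer $m\le x$, let $d$ be the product of the $p^a\parallel m$ with $p>Y$ and $a\ge2$. In either sum, the total weight of $m$ is at most $f(m/d)\prod_{p^a\parallel d}(2\tau(p-1))^a$. By \eqref{reg}, the integers with $d>1$ contribute $\ll L^2Y^{-1/2}S_F(x)$. By \eqref{reg} and \eqref{rank}, the integers whose $Y$-smooth part lies outside $\cN$ contribute $o(S_F(x))$ to $S_F(x)$. All other integers have the same weight in both sums, and the claim follows.

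Now let $M\le x$, $j\le L$ and $\bu=(u_1,\ldots,u_j)$. Let $V_q$ be the exponent of $q$ in $M\circ m_{u_1}\circ\cdots\circ m_{u_j}$. The $V_q$ are independent, so
$$
T(M\circ m;\bu)=T(M;\bu)\,(1*\widetilde h)(m),
$$
where $\widetilde h$ is multiplicative, with $\widetilde h(q^i)=1/(1+\E V_q)$ if $F=\phi$ and $\widetilde h(q^i)=\P(V_q<i)/(1+\E V_q)$ if $F=\lambda$. For $q\nmid M$, \eqref{xi} gives $1-\widetilde h(q)\le2\E V_q\ll L/q$. Thus $\widetilde h$ is admissible, and Lemma \ref{sand} applies to $m\mapsto T(M\circ m;\bu)$.

We apply it successively to the sums over $p_1,\ldots,p_k$ in $S^*$. At each step we fix the remaining primes and the variables $u_j$ already introduced, so that the size constraint has the form $p\le t$. When $t\ge1$ this constraint ensures that $M\le x$ and $j\le L$; otherwise all three terms in Lemma \ref{sand} vanish. We obtain $\sum_nI^-(n)\le S^*\le\sum_nI^+(n)$.
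\end{proof}

\subsection{Poisson approximation}
For $\bu=(u_1,\ldots,u_k)$ with all $u_j\ge U-1$, define
$$
Z(M;\bu)=\frac{T(M;\bu)}{\fD\prod_{j\le k}\E\,g(m_{u_j})}.
$$
We say that $\bu$ is \emph{regular} if $|k-K|\le K^{3/5}$ and $\sum_j1/u_j\le K^{1/3}$.

\begin{lem}\label{poi}
Let $M\le\exp(U^4)$ and $k\le L$. Then $Z(M;\bu)\le\tau(M)\ell^{O(1)}e^{k/K}$. If $\bu$ is regular, then
$$
Z(M;\bu)=g(M)\exp\left(O\left(\frac{(k-K)^2}{K\ell}+\frac1\ell\right)\right).
$$
\end{lem}

\begin{proof}
Put $y_{q,i}=\sum_j\xi_{q,i}(u_j)$. Let $P_{q,i}=1$ if $F=\phi$, and $P_{q,i}=\prod_j(1-\xi_{q,i}(u_j))$ if $F=\lambda$. If $q^a\parallel M$, the factor of $T(M;\bu)$ at $q$ is
\begin{equation}\label{loc}
T_q+\sum_{i\le a}P_{q,i},\qquad\text{where}\quad T_q=1+\sum_{i\ge1}\eta(y_{q,i})+\varepsilon_q.
\end{equation}
Here $\varepsilon_q=0$ for $\phi$, and $\varepsilon_q=\sum_i(e^{-y_{q,i}}-P_{q,i})$ for $\lambda$. The inequalities $1-\xi^2\le(1-\xi)e^\xi\le1$ and \eqref{xi} give
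\begin{equation}\label{eps}
0\le\varepsilon_q\ll\sum_{i\ge1}\frac{y_{q,i}e^{-y_{q,i}}}{\phi(q^i)}.
\end{equation}

The function $\Phi(y_1,y_2,\ldots)=\log(1+\sum_i\eta(y_i))$ is concave. At the point $(K/\phi(q^i))_i$, its partial derivatives are $h(q^i)$. With $\delta_i=y_{q,i}-K/\phi(q^i)$, we may thus write
$$
\Phi\big((y_{q,i})_i\big)=\log Q_q(K)+\sum_ih(q^i)\delta_i-R_q,\qquad R_q\ge0.
$$
By \eqref{xi}, \eqref{Eg} and \eqref{hb},
$$
\sum_{q,i}h(q^i)\xi_{q,i}(u)=\log\E\,g(m_u)+O\left(\frac1{K\ell}\right).
$$
Summing over $q$ and recalling \eqref{D}, we get
\begin{equation}\label{logZ}
\log Z(1;\bu)=-\sum_qR_q+O\Big(\sum_q\varepsilon_q+\frac k{K\ell}\Big).
\end{equation}
Since $y_{q,i}\ll L/\phi(q^i)$, \eqref{eps} gives $\sum_q\varepsilon_q\ll\log\ell$. The first assertion now follows from $T(M;\bu)\le\tau(M)T(1;\bu)$.

Suppose that $\bu$ is regular, and put $D=|k-K|+K^{2/5}$. By \eqref{xi}, we always have $\delta_i\ll K/\phi(q^i)$, and $\delta_i\ll D/\phi(q^i)$ when $q^i\le K^3$. Consider the segment from $(K/\phi(q^i))_i$ to $(y_{q,i})_i$, parametrized by $[0,1]$. On it, the $i$-th coordinate $y_i$ is at least $K/(2\phi(q^i))$ when $q^i\le K^3$. We claim that the first two derivatives of $\Phi$ along the segment are $O(N_q)$ and $O(N_q^2)$, where
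$$
N_q=\frac D{q+K}\quad(q\le K^3),\qquad N_q=\frac Kq\quad(q>K^3).
$$
This is clear for $q>K^3$. For $q\le K^3$, the terms with $q^i>K^3$ satisfy $\sum|\delta_i|\ll K\min(K^{-3},q^{-2})\ll1/(q+K)$. If $F=\phi$, the claim follows from $\sum_i|\delta_i|\ll D/q$ and $1+\sum_iy_i\gg(q+K)/q$. If $F=\lambda$, the two derivatives are bounded by $\sum_ie^{-y_i}|\delta_i|$ and $2(\sum_ie^{-y_i/2}|\delta_i|)^2$, and the claim follows from \eqref{geo}. Consequently,
$$
\sum_qR_q\ll\sum_qN_q^2\ll\frac{(k-K)^2}{K\ell}+K^{-1/5}.
$$
Also, \eqref{eps} and \eqref{geo} give $\varepsilon_q\ll K/(q+K)^2$, so $\sum_q\varepsilon_q\ll1/\ell$. By \eqref{logZ}, this settles the case $M=1$.

Since $N_q+\varepsilon_q\ll K^{-2/5}$, the same estimates show that
$$
T_q=Q_q(K)\big(1+O(K^{-2/5})\big),\qquad P_{q,i}=\eta'(K/\phi(q^i))+O(K^{-2/5}).
$$
Hence $P_{q,i}/T_q=h(q^i)+O(K^{-2/5})$, and \eqref{loc} yields
$$
T(M;\bu)=T(1;\bu)\,g(M)\exp\big(O(\Omega(M)K^{-2/5})\big).
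$$
It remains to note that $\Omega(M)\le2U^4$.
\end{proof}

\subsection{Evaluating the integrals}
By \eqref{Egnu} and \eqref{Hb}, on $u\ge U\mp1$ we have
\begin{equation}\label{int}
\E\,g(m_u)\,e^{-(1+\sigma)u}\,d\nu^\pm(u)=H(0)\big(1+O(\ell^3/u)\big)e^{-\sigma u}\,du.
\end{equation}
Let $\Lambda^\pm$ be the total mass of this measure. From \eqref{H0} and $\sigma=A/K$ we get $\Lambda^\pm=K+O(U)$, and \eqref{Egnu} gives $\Lambda^+-\Lambda^-\ll H(0)=o(1)$. Integrating the inequalities of Lemma \ref{sand} against $(1+\sigma)t^{-2-\sigma}dt$, we conclude that
\begin{equation}\label{Lam}
\Lambda^\pm=\sum_{p>Y}\frac{g(p-1)}{p^{1+\sigma}}+o(1).
\end{equation}

\begin{lem}\label{eval}
Uniformly for $n\in\cN$,
$$
I^\pm(n)\sim\fD\,e^{\Lambda^\pm}g(F(n))\left(\frac xn\right)^{1+\sigma}\frac\sigma{2\sqrt{\pi K}}.
$$
\end{lem}

\begin{proof}
Let $u_1,\ldots,u_k$ be the points of a Poisson process with intensity \eqref{int}, and let $W=\sum_ju_j$. With $y=x/n$ and $M=F(n)$, we have
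\begin{equation}\label{IE}
I^\pm(n)=\fD\,e^{\Lambda^\pm}\,\E\Big[Z(M;\bu)\,e^{(1+\sigma)W}\1_{W\le\log y}\Big].
\end{equation}
Note that $W\le\log y$ forces $k\le L$.

The variable $k$ is Poisson with mean $K+O(U)$. Therefore $\E\,e^{2k/K}\ll1$ and $\P(|k-K|>K^{3/5})\ll\exp(-K^{1/5}/3)$. The exponential formula for Poisson processes gives $\log\E\exp(\sum_j1/u_j)\ll A\log(1/\sigma)\ll1$, so
\begin{equation}\label{tail}
\P\Big(\sum_j1/u_j>K^{1/3}\Big)\ll\exp(-K^{1/3}).
\end{equation}
By the first part of Lemma \ref{poi} and the Cauchy--Schwarz inequality, irregular $\bu$ contribute $\ll y^{1+\sigma}\exp(-K^{1/6})$ to the expectation in \eqref{IE}. This is negligible.

For regular $\bu$, the value $Z(M;\bu)$ lies between the two quantities
$$
g(M)\exp\big(\mp C(X^2+1)/\ell\big),\qquad X=(k-K)/\sqrt K,
$$
with an absolute constant $C$. These depend only on $k$. After substituting either of them for $Z$, we may drop the condition on $\sum_j1/u_j$ by \eqref{tail}.

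Condition on $k$, where $|k-K|\le K^{3/5}$. By \eqref{int}, the variables $\sigma u_j$ are independent, with mean $1+O(U/K)$ and common density $(1+o(1))e^{-v}$ on $v\ge\sigma(U\mp1)$. Their variances tend to $1$ and their third moments are bounded. Their characteristic functions are bounded in $L^2$ and converge uniformly to $(1-it)^{-1}$. The Fourier proof of the local limit theorem for densities \cite[\S XV.5]{Fe} therefore applies uniformly. It shows that the density of $\sigma W$ is
$$
(2\pi K)^{-1/2}\Big(e^{-(v-k)^2/(2K)}+o(1)\Big),
$$
uniformly in $v$ and $k$. As $\sigma\log y=K+o(1)$, we obtain
$$
\E\Big[e^{(1+\sigma)W}\1_{W\le\log y}\,\Big|\,k\Big]=\frac{\sigma\,y^{1+\sigma}}{\sqrt{2\pi K}}\Big(e^{-X^2/2}+o(1)\Big).
$$
Finally, $X$ is asymptotically standard normal, and each value of $k$ in our range has probability $\ll K^{-1/2}e^{-X^2/3}$. So the factors $\exp(\mp C(X^2+1)/\ell)$ do not affect the limit, and the average of $e^{-X^2/2}$ tends to $1/\sqrt2$.
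\end{proof}

\subsection{The small primes}
The last step is to show that the numbers $F(p^a)$ with $p\le Y$ rarely share a large prime power.

\begin{lem}\label{small}
We have
$$
\sum_{n\in\cN}\frac{g(F(n))}{n^{1+\sigma}}\sim\prod_{p\le Y}\Bigg(1+\sum_{a\ge1}\frac{g(F(p^a))}{p^{a(1+\sigma)}}\Bigg).
$$
\end{lem}

\begin{proof}
Let $G(n)=\prod_{p^a\parallel n}g(F(p^a))$. We have $g(F(n))\le G(n)$, because $g(q^a)=1+ah(q)$ if $F=\phi$, and $g(q^a)\ge1$ in either case. This gives the upper bound.

For the lower bound, choose a $Y$-smooth integer $n$ with probability proportional to $G(n)n^{-1-\sigma}$. Its prime exponents are independent, and $n\in\cN$ with probability $1-o(1)$ by \eqref{rank}. Say that a \emph{collision} occurs if some prime power $d>\sqrt K$ divides $F(p^a)$ for two different $p^a\parallel n$. No integer equals $\phi(p^a)$ for more than two prime powers. Hence the expected number of $p^a\parallel n$ with $d\mid F(p^a)$ is at most
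$$
2\sum_{\substack{m\ Y\text{-smooth}\\ d\mid m}}\frac{\tau(m)}m\ll\frac{\tau(d)U^2}d.
$$
By independence, the probability of a collision is $\ll U^4\sum_{d>\sqrt K}\tau(d)^2/d^2=o(1)$.

Suppose that $n\in\cN$ has no collision. For each $q$, keep one of the numbers $F(p^a)$ in which $q$ has the largest exponent. Every other one is exactly divisible by some $q^j\le\sqrt K$, and then $g(q^j)\le1+jK^{-1/2}$ by \eqref{hb}. Therefore $g(F(n))\ge G(n)\exp(-2U^4K^{-1/2})$, and the lemma follows.
\end{proof}

Since $g\le\tau$, \eqref{Lam} shows that $e^{\Lambda^\pm}$ is asymptotic to the part of $\cE$ over $p>Y$. Lemmas \ref{rep}, \ref{eval} and \ref{small} now give
$$
S_F(x)\sim\fD\,\cE\,x^{1+\sigma}\frac{\sigma}{2\sqrt{\pi K}}.
$$
Theorem \ref{th1} follows from \eqref{D}, $x^\sigma=e^K$ and $\sigma=K/L$.

\section{Estimating the Euler product}\label{sec4}

Here we prove Theorem \ref{th2}. For fixed $p^a$, \eqref{hb} shows that $g(F(p^a))\to1$. Since $g\le\tau$, dominated convergence gives
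\begin{equation}\label{logE}
\log\cE=\sum_p\frac{g(p-1)}{p^{1+\sigma}}-\sum_p\left(\log\Big(1-\frac1p\Big)+\frac1p\right)+o(1).
\end{equation}
We split the first sum at $e^{U_0}$, and put $v_0=U_0/\log K\asymp(\log\ell)^2$.

\subsection{The range $p>e^{U_0}$}
By \eqref{Hq},
$$
\frac{H_q'(0)}{H_q(0)}=(1-h(q))\frac{\log q}q+O\left(\frac{\log q}{q^2}\right).
$$
For fixed $q$, the left side tends to $w_q'(0)/w_q(0)=(q-2)(\log q)/(q-1)^2$. We apply dominated convergence to the error terms and use $\sum_{q\le K}(\log q)/(q-1)=\log K-\gamma+o(1)$. This gives
$$
\frac{H'(0)}{H(0)}=\log K-\gamma-\kappa+b+o(1).
$$
Combining this with \eqref{A} and \eqref{H0}, we get
$$
\rho(0)=2\gamma H(0)+H'(0)=e^{-\gamma}\left(1+\frac{\gamma-\kappa+o(1)}{\log K}\right).
$$
Further, $1/(\sigma U_0)\sim e^\gamma K/v_0$, and so $\int_{U_0}^\infty e^{-\sigma u}du/u=\log(K/v_0)+o(1)$. By Lemma \ref{tit} and partial summation,
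\begin{align}
\sum_{p>e^{U_0}}\frac{g(p-1)}{p^{1+\sigma}}&=\int_{U_0}^\infty\Big(H(0)+\frac{\rho(0)}u\Big)e^{-\sigma u}\,du+o(1)\notag\\
&=K+e^{-\gamma}\big(\log K-v_0-\log v_0+\gamma-\kappa\big)+o(1).\label{big}
\end{align}

\subsection{The range $p\le e^{U_0}$}
Let $\tau_z(m)$ be the number of divisors of $m$ with no prime factor $q\le z$.

\begin{lem}\label{sieve}
Let $z$ be large, $1/3\le v\le\log z$ and $t=z^v$. Then
$$
\frac1t\sum_{p\le t}\tau_z(p-1)\log p=e^{-\gamma}(v+1)+O\left(e^{-v/30}+\frac v{\log z}\right).
$$
\end{lem}

\begin{proof}
Since $\tau_z(p-1)\le2^v$, we may assume that $v$ is large. Let $P=\prod_{q\le z}q$. The fundamental lemma of the sieve \cite[Theorem 19.1]{Ko} provides weights $\beta^\pm$, bounded by $1$ and supported on the divisors $r\le t^{1/20}$ of $P$, with two properties. First, $\theta^\pm=1*\beta^\pm$ satisfy $\theta^-(m)\le\1_{(m,P)=1}\le\theta^+(m)$. Second,
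\begin{equation}\label{FL}
\sum_r\beta^\pm(r)\delta(r)=\big(1+O(e^{-v/20})\big)\prod_{q\le z}(1-\delta(q))
\end{equation}
for every multiplicative $\delta$ with $0\le\delta(q)\le\min(9/10,10/q)$.

We have $\tau*\beta^-\le\tau_z\le\tau*\beta^+$. By Lemma \ref{fio}, it is enough to estimate $\sum_r\beta^\pm(r)\rho_r(u)$ at $u=\log t-1$. For square-free $r$, \eqref{rho} reads
$$
\rho_r(u)=c_2\,\delta(r)\Big(u+c_3-\sum_{q\mid r}a_q\Big),
$$
where $c_3$ is an absolute constant and
$$
c_2=\prod_q\Big(1+\frac1{q(q-1)}\Big),\qquad\delta(q)=\frac q{q^2-q+1},\qquad a_q=\Big(1-\frac2{q^2-q+1}\Big)\log q.
$$
Let $X$ be the random divisor of $P$ that contains each $q$ independently with probability $\delta(q)$. Then
\begin{equation}\label{prob}
\sum_r\beta^\pm(r)\rho_r(u)=c_2\,\E\Bigg[\theta^\pm(X)\Bigg(u+c_3+\sum_{q\le z}a_q\frac{\delta(q)-\1_{q\mid X}}{1-\delta(q)}\Bigg)\Bigg],
\end{equation}
as one checks by replacing $\theta^\pm(X)$ with $\1_{r\mid X}$. If $\theta^\pm(X)$ is replaced with $\1_{X=1}$, the right side becomes
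$$
c_2\prod_{q\le z}(1-\delta(q))\big(\log t+\log z+O(1)\big)=e^{-\gamma}(v+1)+O(v/\log z).
$$

To bound the cost of this replacement, note that the inner bracket in \eqref{prob} is $\ll X^{1/\log z}\log t$, and that $\theta^\pm(X)-\1_{X=1}$ has constant sign. Weighting the law of $X$ by $X^{1/\log z}$ preserves independence and changes $\delta(q)$ into
$$
\frac{\delta(q)q^{1/\log z}}{1-\delta(q)+\delta(q)q^{1/\log z}}.
$$
Applying \eqref{FL} to these densities, we obtain
$$
\E\Big[\big|\theta^\pm(X)-\1_{X=1}\big|X^{1/\log z}\Big]\ll e^{-v/20}\prod_{q\le z}(1-\delta(q))\ll\frac{e^{-v/20}}{\log z}.
$$
So the cost is $O(ve^{-v/20})$.
\end{proof}

For $1/2\le v\le v_0$, put
$$
\cM(v)=K^{-v}\sum_{p\le K^v}g(p-1)\log p,
$$
and let $z_\pm=K^{1\pm\ell^{-1/2}}$. Every $m\le e^{U_0}$ has $\Omega(m)\le2U_0$. Hence \eqref{hb} implies that
\begin{equation}\label{comp}
(1-O(1/\ell))\,\tau_{z_+}(m)\le g(m)\le(1+O(1/\ell))\,\tau_{z_-}(m),
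\end{equation}
except that the upper bound may fail when $m$ has a divisor $d=q^i>z_-$ with $i\ge2$. Such $m=p-1$ contribute $\ll U_0^2\sum_d\tau(d)/d\ll K^{-1/3}$ to $\cM(v)$. Lemma \ref{sieve} therefore gives
\begin{equation}\label{M}
\cM(v)=e^{-\gamma}(v+1)+O\big(e^{-v/40}+v\ell^{-1/2}\big).
\end{equation}
In particular,
$$
\Delta:=\int_1^{v_0}\big(\cM(v)-e^{-\gamma}(v+1)\big)\frac{dv}v\ll1.
$$

For fixed $v<1$, \eqref{comp} shows that $\cM(v)\to1$. For $p\le\sqrt K$, \eqref{hb} gives $g(p-1)=1+O(\ell K^{-1/2})$. Also $p^{-\sigma}=1+O(U_0/K)$ throughout the present range. By partial summation,
\begin{align}
\sum_{p\le e^{U_0}}\frac{g(p-1)}{p^{1+\sigma}}&=\sum_{p\le\sqrt K}\frac1p+\int_{1/2}^{v_0}\cM(v)\frac{dv}v+o(1)\notag\\
&=\sum_{p\le K}\frac1p+e^{-\gamma}(v_0-1+\log v_0)+\Delta+o(1).\label{med}
\end{align}

We now combine \eqref{logE}, \eqref{big}, \eqref{med} and Mertens' theorem to get
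$$
\log\cE=K+e^{-\gamma}\log K+\log\log K+\gamma+e^{-\gamma}(\gamma-1-\kappa)+\Delta+o(1).
$$
Since $L=K^2/A\sim e^\gamma K^2\log K$, Theorem \ref{th1} becomes
$$
S_F(x)\sim\frac{\exp\big(e^{-\gamma}(\gamma-1-\kappa)+\Delta\big)}{2\sqrt\pi}\,x\,e^\Psi K^{e^{-\gamma}-3/2}.
$$
As $\Delta$ is bounded, this proves the first assertion of Theorem \ref{th2}.

Assume now the Poisson--Dirichlet law, and fix $v>1$. For $p\le K^v$, the values $\tau_{z_\pm}(p-1)$ are bounded. Apart from a negligible proportion of $p$, they equal $2^j$, where $j$ is the number of prime factors of $p-1$ exceeding $z_\pm$. Almost surely no part of the Poisson--Dirichlet partition equals $1/v$, so \eqref{comp} gives $\cM(v)\to\E\,2^{N(v)}$. By \eqref{M}, dominated convergence and $v_0\ell^{-1/2}\to0$, the quantity $\Delta$ tends to the integral in Theorem \ref{th2}. This proves the second assertion.

\section{Proof of Theorem \ref{th3}}\label{sec5}

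By Theorem \ref{th2}, $\log(S_F(x)/x)=\Psi+O(\ell)$, so it remains to expand $\Psi$. For large $k$ we have
$$
\log Q_q(k)=\log(1+\eta(k/q))+O\big(\min(\log k,\,k/q^2)\big).
$$
Put $\chi(t)=\log(1+\eta(1/t))-\1_{t>1}/t$. Then
$$
\log\fS(k)=k\sum_{q\le k}\log\Big(1-\frac1q\Big)+\sum_q\chi(q/k)+O\big(\sqrt k\log k\big).
$$
For $t<1$ we have $\chi(t)\ll\log(2/t)$ and $\chi'(t)\ll1/t$, while for $t>1$ we have $\chi(t)\ll t^{-2}$ and $\chi'(t)\ll t^{-3}$. Direct integration gives $\int_0^\infty\chi(t)\,dt=1$ when $F=\phi$. The substitution $y=1/t$ shows that the integral for $F=\lambda$ is smaller by $c_1$. Thus $\int_0^\infty\chi(t)\,dt=B_F$, and the prime number theorem yields
\begin{equation}\label{Sexp}
\log\fS(k)=-k(\gamma+\log\log k)+\frac{B_Fk}{\log k}+O\left(\frac k{(\log k)^2}\right).
\end{equation}

Define $k_0>1$ by $k_0^2\log k_0=e^{-\gamma}L$; this number does not depend on $F$. By \eqref{A} and $K^2=AL$, we have $K=k_0(1+\varepsilon)$ with $\varepsilon\ll1/\ell$. Substituting \eqref{Sexp} into \eqref{Psi}, we find
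\begin{equation}\label{Pexp}
\Psi=k_0(1+\varepsilon)\left(2-2\varepsilon+\frac{B_F}{\log k_0}+O(\ell^{-2})\right)=2k_0+\frac{B_Fk_0}{\log k_0}+O\left(\frac{k_0}{\ell^2}\right).
\end{equation}
Finally, $2\log k_0=\ell-\log\ell-\gamma+\log2+O((\log\ell)/\ell)$, whence
$$
2k_0=b_2\left(\frac L\ell\right)^{1/2}\left(1+\frac{\log\ell+\gamma-\log2}{2\ell}+O\left(\frac{(\log\ell)^2}{\ell^2}\right)\right).
$$
Inserting this into \eqref{Pexp} gives the first assertion. The second follows by subtracting \eqref{Pexp} for $\lambda$ from \eqref{Pexp} for $\phi$.

\end{document}
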